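\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{o_P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Exact Criteria and Sharp Thresholds for\\ Asymptotically Optimal Load Balancing Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $N$ exponential servers on the vertices of a graph $G_N$, and let each task join the shortest queue in the closed neighborhood $N[v]$ of the vertex $v$ where it arrives. Mukherjee, Borst and van Leeuwaarden called a graph sequence $N$-optimal or $\sqrt N$-optimal if it performs like a clique on fluid or diffusion scale, and gave sufficient conditions for both properties.

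We determine exactly which graphs are $N$-optimal. Let $x$ be the unique positive solution of $x_v\sum_{u\in N[v]}x_u=1$. The fluid limit from the empty state is that of a clique for every load, and equivalently the stationary waiting time vanishes for every load, if and only if $N^{-1}\sum_v x_v\to0$. This covers all regular graphs and random geometric graphs of diverging degree, and all graphs of minimum degree $N/2-o(N)$, which answers two questions of those authors.

On diffusion scale we prove that no graph of average degree $O(\sqrt N\log N)$ is optimal. Hence $\sqrt N\log N$ is the exact threshold for Erd\H{o}s--R\'enyi graphs. We also give a spectral criterion showing that every regular expander attains this threshold, and that minimum degree $cN$ guarantees $\sqrt N$-optimality for every $c>1/2$.
\end{abstract}

\section{Introduction}

\paragraph*{Background and motivation.}
In a large service system, a task can often be handled only by servers that are nearby or that hold its data. A basic model of this constraint places the servers on a graph and sends each task to the least loaded server among its vertex of arrival and the neighbors of that vertex. On a clique this is the Join-the-Shortest-Queue (JSQ) policy, under which waiting disappears as the system grows. We ask which other graphs perform equally well.

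Mukherjee, Borst and van Leeuwaarden~\cite{MBL} posed this question on two scales: the fluid scale $N$ at a fixed load, and the diffusion scale $\sqrt N$ in the Halfin--Whitt regime. Their main theorem gives optimality on scale $N$ (respectively $\sqrt N$) if, for every $\eps>0$, any two disjoint sets of $\eps N$ (respectively $\eps\sqrt N$) vertices are joined by an edge for large $N$. They deduced that Erd\H{o}s--R\'enyi random graphs (ERRGs) are $N$-optimal when the average degree diverges, and $\sqrt N$-optimal when it is $\omega(\sqrt N\log N)$. They also showed that minimum degree $cN$ does not guarantee $N$-optimality for $c<1/2$. The range $1/2<c<1$ and the case of geometric graphs were left open, and no converse specific to the diffusion scale was given.

\paragraph*{Related work.}
Weng, Zhou and Srikant~\cite{WZS} proved that the stationary waiting time under JSQ vanishes in a more general bipartite model. Like~\cite{MBL}, they require every large set of servers to be accessible to almost all traffic, which excludes spatial graphs. Zhao and Mukherjee~\cite{ZM} obtain zero queueing in heterogeneous systems by pruning the graph or changing the policy.

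For the policy that samples a fixed number of neighbors, mean-field limits are proved in~\cite{BMW,RM1}. The closest result without expansion is due to Rutten and Mukherjee~\cite{RM2}, who treat that policy from the empty state and in steady state on nearly regular bipartite graphs, including geometric ones. With a fixed sample size the waiting time does not vanish, and the routing probabilities are Lipschitz in the local queue length distribution. Under JSQ they are not.

In the converse direction, Goldsztajn and Ferragut~\cite{GF} show that certain average degrees must diverge, and Goldsztajn, Borst and van Leeuwaarden~\cite{GBL} show that skewed neighborhoods saturate servers. For $d$ servers resampled from the entire system at each arrival, the diffusion limit is that of JSQ when $d=\omega(\sqrt N\log N)$ and is different when $d=o(\sqrt N\log N)$~\cite{MBLW}. We are not aware of an earlier necessary and sufficient condition for JSQ on graphs, or of a diffusion-scale lower bound valid for all graphs.

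\paragraph*{Approach and key contributions.}
Every graph carries a unique vector of positive weights with
\begin{equation}\label{eq:weights}
x_v\sum_{u\in N[v]}x_u=1\qquad\text{for every vertex }v.
\end{equation}
This is the Sinkhorn--Knopp scaling~\cite{SK} of the adjacency matrix with loops added. It is relevant because a task picks uniformly among the idle servers it can reach, so that all servers receive the same traffic when server $u$ is idle with probability proportional to $x_u$. We prove the following.
\begin{enumerate}[(a)]
\item A graph sequence is $N$-optimal if and only if the mean weight tends to zero. This is also equivalent to a vanishing stationary waiting time at every load (Corollary~\ref{cor:main}).
\item Every $\sqrt N$-optimal sequence has average degree $\omega(\sqrt N\log N)$ (Theorem~\ref{th:nec}).
\item This degree suffices whenever the weights are comparable and the scaled matrix has a spectral gap bounded away from zero. A vanishing gap can be compensated by a larger degree (Theorem~\ref{th:suff}).
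\end{enumerate}
Here $N$-optimality refers to the empty initial state, which is the one used in the counterexamples of~\cite{MBL}. If arbitrary initial placements of tasks are allowed, we show that the condition of~\cite{MBL} is already necessary (Proposition~\ref{prop:worst}). Thus the fluid-scale question is settled under both readings.

The proofs use three tools. The first is the standard monotone coupling of queue lengths, versions of which appear in~\cite{Stolyar,RM2}. The second is a choice of state-dependent arrival rates, built from the weights, under which the servers become independent. The third is the observation that in the original system the queues are conditionally independent given the history of assignments. We therefore study the conditional idle probabilities in place of the set of idle servers.

\paragraph*{Organization of the paper.}
Section~\ref{sec:model} contains the model and three preliminary lemmas. Sections~\ref{sec:suff} and~\ref{sec:nec} give the sufficient and the necessary criteria, Section~\ref{sec:graphs} applies them, and Section~\ref{sec:concl} lists what remains open. Statements marked ($\bigstar$) are proved in the appendix. We write w.h.p.\ for ``with probability tending to one'', and use $O_P$ and $\op$ in the usual sense. Inequalities, products and ratios of vectors are coordinatewise, and $\bar f$ denotes the average of the coordinates of a vector $f$.

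\section{Model description and preliminaries}\label{sec:model}

Let $\GG=\{G_N\}$ be a sequence of simple graphs, where $G_N$ has $N$ vertices, and put $d_N=N^{-1}\sum_v|N[v]|$. Each vertex $u$ is a server with an infinite buffer and queue length $X_u(t)$. It has a rate-one Poisson clock, and each ring removes one task if there is any. Tasks arrive at each vertex at rate $\lambda<1$. A task arriving at $v$ draws independent uniform marks $U_u\in[0,1]$, $u\in N[v]$, and joins the server for which $(X_u,U_u)$ is lexicographically smallest. This is JSQ with uniform tie-breaking.

Let $Q_i$ be the number of servers with at least $i$ tasks, and $q_i=Q_i/N$. Let $I=N-Q_1$ be the number of idle servers, and $I_v$ the number of idle servers in $N[v]$. A task arriving at $v$ is \emph{delayed} if $I_v=0$, and $\Delta(t)$ counts the tasks delayed up to time $t$. Then
\begin{gather}
I=\Psi+\Delta,\qquad \Psi(t)=I(0)+(1-\lambda)Nt-\int_0^t(I+Q_2)\,ds+M(t),\label{eq:idle}\\
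\Delta(t)=\sum_{i\ge2}\big(Q_i(t)-Q_i(0)\big)+\#\{\text{rings in $[0,t]$ at servers with at least two tasks}\},\label{eq:delay}
\end{gather}
where $M$ is a martingale with unit jumps and $\langle M\rangle_t=\int_0^t(N+\lambda N-I-Q_2)\,ds$.

The process is ergodic~\cite[Proposition~1]{MBL}. In steady state, balancing arrivals and departures gives $\E Q_{i+1}=\lambda\,\E\#\{v:\min_{u\in N[v]}X_u\ge i\}\le\lambda\E Q_i$ for $i\ge1$. By Little's law the mean stationary waiting time $W_N(\lambda)$ therefore satisfies
\begin{equation}\label{eq:wait}
(1-\lambda)W_N(\lambda)\le\lim_{T\to\infty}\frac{\E\Delta(T)}{\lambda NT}\le W_N(\lambda).
\end{equation}

\medskip\noindent{\bf Asymptotic optimality.}
On a clique started empty, $q_1(t)\to\lambda(1-e^{-t})$. In the Halfin--Whitt regime $\sqrt N(1-\lambda)\to\beta>0$, Eschenfeldt and Gamarnik~\cite{EG} showed that on a clique $(I,Q_2)/\sqrt N$ converges to the solution of
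\begin{equation}\label{eq:EG}
Z_1(t)=Z_1(0)+\beta t+\sqrt2B(t)-\int_0^t(Z_1+Z_2)\,ds+L(t),\qquad
Z_2(t)=Z_2(0)+L(t)-\int_0^tZ_2\,ds.
\end{equation}
Here $B$ is a standard Brownian motion, $Z_1\ge0$, and $L$ is nondecreasing and increases only when $Z_1=0$. They also showed that, with arbitrary driving paths added to the two equations, the solution is unique and depends continuously on the initial values and driving paths, uniformly on bounded intervals~\cite[Lemma~1]{EG}.

\begin{definition}
The sequence $\GG$ is \emph{$N$-optimal} if, for every $\lambda<1$ and from the empty state,
$|q_1(t)-\lambda(1-e^{-t})|+\sum_{i\ge2}q_i(t)\to0$ in probability, uniformly on bounded intervals.

It is \emph{$\sqrt N$-optimal} if, in the Halfin--Whitt regime and from all initial states for which $Q_3(0)=0$ and $(I(0),Q_2(0))/\sqrt N$ converges, $(I,Q_2,\sum_{i\ge3}Q_i)/\sqrt N$ converges weakly to $(Z_1,Z_2,0)$.
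\end{definition}

\noindent{\bf The weights.}
The next lemma shows that the weights exist and can be read off from an approximate solution.

\begin{lemma}\label{lem:weights}
Equation~\eqref{eq:weights} has a unique positive solution $x$, and $x\le1$. For every positive vector $y$,
\[
\|x-y\|_2^2\le\sum_v\Big|1-y_v\sum_{u\in N[v]}y_u\Big|.
\]
\end{lemma}

\begin{proof}
The function $\frac12\sum_v\sum_{u\in N[v]}e^{s_u+s_v}-\sum_vs_v$ is coercive, and $x=e^s$ solves~\eqref{eq:weights} at a minimizer. Since $v\in N[v]$, we have $x_v^2\le1$. Put $\psi=(x-y)/(x+y)$. Then $|\psi_v|\le1$, and $\psi_u+\psi_v$ has the sign of $x_ux_v-y_uy_v$. Keeping only the terms with $u=v$,
\[
\sum_v\psi_v\Big(1-y_v\sum_{u\in N[v]}y_u\Big)=\frac12\sum_v\sum_{u\in N[v]}(x_ux_v-y_uy_v)(\psi_u+\psi_v)\ge\|x-y\|_2^2 .
\]
This proves the inequality, which implies uniqueness.
\end{proof}

The matrix $P_{vu}=x_vx_u\one\{u\in N[v]\}$ is symmetric and doubly stochastic. Let $\gamma=\gamma_N$ be one minus the second largest eigenvalue of $P^2$. Writing $\Var_v$ and $\Cov_v$ for the variance and covariance under the probability vector $(P_{vu})_u$, we have
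\begin{equation}\label{eq:gap}
\sum_v\Var_v(f)=\|f\|_2^2-\|Pf\|_2^2\ge\gamma\|f-\bar f\|_2^2.
\end{equation}

\noindent{\bf Coupling and conditional independence.}
Unless stated otherwise, copies of the system share their arrivals, marks and clocks.

\begin{lemma}\label{lem:couple}
For two copies $X$ and $X'$, no common arrival or ring increases $\|(X-X')^+\|_1$. In particular the order $X\le X'$ is preserved and $\|X-X'\|_1$ is nonincreasing. Moreover, given the initial states,
\[
\E\sup_{t\le T}|\Delta(t)-\Delta'(t)|\le(2+T)\|X(0)-X'(0)\|_1.
\]
\end{lemma}

\begin{proof}
The first claim is clear for rings. Suppose an arrival joins $u$ in $X$ and $z\ne u$ in $X'$, and increases $(X_u-X'_u)^+$. Then $X_u\ge X_u'$, so $(X_z,U_z)>(X_u,U_u)\ge(X'_u,U_u)>(X'_z,U_z)$. Hence $X_z>X_z'$, and the term at $z$ decreases by one. The last claim follows from~\eqref{eq:delay}, because the two ring counts differ only through rings at servers where the copies disagree.
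\end{proof}

Let $\cF_t$ record, for each task that has arrived by time $t$, its arrival time, its origin, its destination $u$, and the pair $(X_u,U_u)$ that it found there. Put
\[
p_u(t)=\Prob(X_u(t)=0\mid\cF_t),\qquad r_u=\frac{p_u}{1-p_u},\qquad
\Lambda_v=\sum_{u\in N[v]}p_u,\qquad \Gamma_v=\sum_{u\in N[v]}r_u .
\]

\begin{lemma}\label{lem:filter}
Suppose that the initial queue lengths are independent.
\begin{enumerate}[{\normalfont(i)}]
\item At every bounded $\cF$-stopping time the queue lengths are conditionally independent. In particular, $I$ has conditional mean $\|p\|_1$ and conditional variance at most $\|p\|_1$.
\item Between arrivals $0\le\dot p_u\le1-p_u$, that is, $0\le\dot r_u\le1+r_u$. The upper bound is attained if $X_u(0)\le1$ almost surely and $u$ has received no delayed task. At an arrival no $p_u$ increases, and that of the destination drops to zero.
\item Given the past of $\cF$, a task arriving at $v$ is delayed with probability $\prod_{u\in N[v]}(1-p_u)$. It finds $u\in N[v]$ idle and joins it with probability at least $p_u/(1+\Lambda_v)$.
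\item Suppose $\max_up_u(0)<1$. One can attach to each arrival a standard exponential variable $\xi$, independent of its time, its origin $v$ and the past of $\cF$, with the following properties. The task is delayed exactly when $\xi\ge\sum_{u\in N[v]}\log(1+r_u)$. For $u\in N[v]$, the new value of $r_u$ is at most $r_u(1-\xi/\Gamma_v)^+$. If the task is not delayed, then $\|r\|_1$ decreases by at most $\xi+\|r\|_\infty(1+\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Between arrivals the queues are independent death processes. The observation at an arrival fixes $(X_u,U_u)=(j,s)$ for the destination $u$, and requires $(X_z,U_z)>(j,s)$ for every other $z\in N[v]$. Each of these conditions involves a single server, so (i) follows by induction over the arrivals.

Between arrivals $\dot p_u=\Prob(X_u=1\mid\cF_t)$. If $j=0$, the conditioning multiplies the odds $r_z$ of every other $z\in N[v]$ by $1-s$. If $j\ge1$, all the odds in $N[v]$ become zero. This proves (ii). Part (iii) follows from (i) and Jensen's inequality.

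For (iv), let $S$ be the smallest mark of an idle server in $N[v]$, with $S=1$ if there is none. For $s<1$ we have $\Prob(S>s\mid\cF_{t-})=\prod_{u\in N[v]}(1-p_us)$. Define $\xi=-\sum_{u\in N[v]}\log(1-p_uS)$ if $S<1$. If $S=1$, add to this expression an independent standard exponential variable, which we include in $\cF_t$. Then $\xi$ has the stated law and characterizes delay. If $S<1$, the inequalities $p_uS\le-\log(1-p_uS)\le r_uS$ give
$S\Gamma_v/(1+\|r\|_\infty)\le\xi\le S\Gamma_v$.
The upper bound gives the claim on the new odds. The lower bound gives the last claim, since $\|r\|_1$ decreases by at most $S\Gamma_v+\|r\|_\infty$.
\end{proof}

\section{Sufficient criteria for asymptotic optimality}\label{sec:suff}

Write $x_{\max}$ and $x_{\min}$ for the largest and smallest weights of $G_N$, and recall that $\bar x$ is the mean weight.

\begin{theorem}\label{th:suff}
\begin{enumerate}[{\normalfont(i)}]
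\item For every graph and every $\lambda<1$,
\begin{equation}\label{eq:bound}
W_N(\lambda)\le\frac{4}{(1-\lambda)^2}\cdot\frac1N\sum_v\exp\Big(-\frac{(1-\lambda)^3}{32\,x_vx_{\max}}\Big).
\end{equation}
If $\bar x\to0$, then $W_N(\lambda)\to0$ and $\GG$ is $N$-optimal.
\item If $x_{\max}/x_{\min}$ is bounded and $\gamma_N^4d_N/(\sqrt N\log N)\to\infty$, then $\GG$ is $\sqrt N$-optimal.
\end{enumerate}
\end{theorem}

Part (i) follows from a comparison with independent servers, which we use again in Section~\ref{sec:nec}. For part (ii) we show that almost no task is delayed while $I\ge\eps\sqrt N$. Proposition~\ref{prop:flat} shows that no task is delayed if the idle probabilities start out proportional to the weights. Proposition~\ref{prop:exc} extends this to all initial states, up to an error $\op(\sqrt N)$.

\medskip\noindent{\bf A system with independent servers.}
Fix $\kappa>0$. Let $Y$ be a system on $G_N$ with queue lengths in $\{0,1\}$, in which tasks arrive at $v$ at the state-dependent rate
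\[
\mu_v=x_vJ_v/\kappa,\qquad J_v=\#\{u\in N[v]:Y_u=0\},
\]
and are assigned as before. An idle server $u$ is filled at rate $\sum_{v\in N[u]}x_v/\kappa=1/(\kappa x_u)$, whatever the state of the others. Thus the $Y_u$ are independent two-state chains, with stationary idle probabilities $\kappa x_u/(1+\kappa x_u)$.

Couple $X$ and $Y$ with common clocks, and with common arrivals and marks at rate $\min\{\lambda,\mu_v\}$ at each $v$. By Lemma~\ref{lem:couple}, common events increase neither $\|(X-Y)^+\|_1$ nor $\|(Y-X)^+\|_1$. An arrival to $X$ alone increases the first quantity by at most one. An arrival at $v$ to $Y$ alone does not increase it, and decreases it by one if $I_v=0$. Hence, if both systems start empty,
\begin{equation}\label{eq:plus}
\E\int_0^T\sum_v(\mu_v-\lambda)^+\one\{I_v=0\}\,dt\le\E\int_0^T\sum_v(\lambda-\mu_v)^+\,dt.
\end{equation}
Likewise, an arrival to $Y$ alone increases the second quantity by at most one. An arrival at $v$ to $X$ alone decreases it with probability at least $(1-J_v/I_v)^+$, read as zero if $I_v=0$. Hence, for all initial states,
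\begin{equation}\label{eq:minus}
\E\int_0^T\sum_v(\lambda-\mu_v)^+(1-J_v/I_v)^+\,dt\le N+\E\int_0^T\sum_v(\mu_v-\lambda)^+\,dt.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:suff}(i)]
Put $\eps=1-\lambda$ and $\kappa=\eps/(4x_{\max})$, and start both systems empty. Each $Y_u(t)$ is zero with at least its stationary probability, which exceeds $(1-\eps/4)\kappa x_u$. So $\E J_v\ge(1-\eps/4)\kappa/x_v$, and Chernoff's bound gives
\[
\Prob(\mu_v<\lambda+\eps/4)=\Prob\big(J_v<(1-3\eps/4)\kappa/x_v\big)\le\exp\big(-\eps^2\kappa/(8x_v)\big).
\]
We have
\[
\tfrac\eps4\one\{I_v=0\}\le(\mu_v-\lambda)^+\one\{I_v=0\}+\tfrac\eps4\one\{\mu_v<\lambda+\eps/4\},\qquad
(\lambda-\mu_v)^+\le\lambda\one\{\mu_v<\lambda+\eps/4\}.
\]
Therefore~\eqref{eq:plus} yields
\[
\E\Delta(T)=\lambda\,\E\int_0^T\sum_v\one\{I_v=0\}\,dt\le\frac{4\lambda T}{\eps}\sum_v\exp\Big(-\frac{\eps^3}{32x_vx_{\max}}\Big),
\]
and~\eqref{eq:bound} follows from~\eqref{eq:wait}. Since $x_{\max}\le1$, the last sum is at most $32N\bar x/\eps^3$. If $\bar x\to0$, then $W_N(\lambda)\to0$ and $\sup_{t\le T}\sum_{i\ge2}Q_i(t)\le\Delta(T)=\op(N)$. By~\eqref{eq:idle}, $q_1(t)=\lambda t-\int_0^tq_1\,ds+\op(1)$ uniformly on $[0,T]$, and Gronwall's inequality completes the proof.
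\end{proof}

\noindent{\bf Flat profiles.}
For the rest of this section and in the appendix we assume the hypotheses of part (ii) and the Halfin--Whitt regime. Let $R$ be a bound on $x_{\max}/x_{\min}$, and put
\[
w=x/\bar x,\qquad D=\bar x^{-2},\qquad m=\min\{d_N/\sqrt N,\,N^{2/5}\}.
\]
Then $1/R\le w_u\le R$, $\sum_uw_u=N$, and $P_{vu}=w_vw_u/D$ for $u\in N[v]$. Also $\sum_{u\in N[v]}w_u=D/w_v$, so every $|N[v]|$, and hence $d_N$, is within a factor $R^2$ of $D$. The hypothesis implies $\gamma\ge N^{-1/8}$ for large $N$, and therefore
\begin{equation}\label{eq:m}
m\gamma^3/\log N\to\infty.
\end{equation}
Let $\delta=\delta_0\gamma$ and $\ell=C_0\gamma^{-1}\log N$, with constants $\delta_0,C_0$ supplied by the next proposition. Given a further constant $C_1$, call a nonnegative vector $r$ \emph{flat at level $\theta$} if
\[
\|r\|_1=\theta N,\qquad r\le(1+\delta)\theta w,\qquad \big\|((1-\delta)\theta w-r)^+\big\|_1\le C_1\ell .
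\]
The \emph{ideal process} $\hat r$ at level $\theta$ is driven by the arrivals and the variables $\xi$. Every coordinate grows at rate $b=1+2R\theta$. At an arrival at $v$, the coordinates in $N[v]$ are multiplied by $(1-\xi/\hat\Gamma_v)^+$, where $\hat\Gamma_v=\sum_{u\in N[v]}\hat r_u$. This jump map is nondecreasing in every coordinate.

\begin{proposition}[$\bigstar$]\label{prop:window}
There are $\delta_0,C_0>0$, depending only on $R$, such that the following holds for all fixed $C_1$ and $0<\eps<K$. Let $\hat r(0)$ be flat at a level $\theta$ with $\eps\le\theta\sqrt N\le K$. Then, with probability $1-O(N^{-2})$ uniformly in $\hat r(0)$, throughout $[0,\theta\ell]$ we have
\[
\xi\le10\log N\ \text{ at every arrival},\qquad \|\hat r\|_\infty\le2R\theta,\qquad\min_v\hat\Gamma_v\ge\theta D/(2R),
\]
and moreover $(1-\delta/4)\theta w\le\hat r(\theta\ell)\le(1+\delta/4)\theta w$.
\end{proposition}

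Let $\sigma(\eps,K)$ be the first time at which $I/\sqrt N\notin[\eps,K]$. The next two propositions hold for fixed $T$ and $0<\eps<K$, uniformly over the initial conditions described.

\begin{proposition}\label{prop:flat}
Let $H$ be a set of at most $K\sqrt N$ servers, and let $\eps\le\theta_0\sqrt N\le K$. Suppose the initial queue lengths are independent, that $X_u(0)\ge1$ for $u\in H$, and that $X_u(0)\in\{0,1\}$ with $\Prob(X_u(0)=0)=\theta_0w_u$ for $u\notin H$. Then w.h.p.\ no task is delayed up to time $T\wedge\sigma(\eps,K)$.
\end{proposition}

\begin{proof}
The vector $r(0)$ is flat at a level $\theta_0(1+O(N^{-1/2}))$. Suppose that at some stopping time no task has been delayed yet, and that $r$ is flat at a level $\theta$ with $\eps/2\le\theta\sqrt N\le2K$. Start $\hat r$ from $r$ and consider the following window of length $\theta\ell$. With conditional probability $1-O(N^{-2})$, the conclusions of Proposition~\ref{prop:window} hold and the sum of $1+\xi$ over the arrivals in the window is at most $4N\theta\ell$. We work on this event.

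By Lemma~\ref{lem:filter}(ii) and (iv), $r\le\hat r$ throughout the window. Indeed, as long as this holds we have $\dot r_u\le1+2R\theta=b$, and the jumps preserve it by monotonicity.

Next we bound the gap $\|\hat r\|_1-\|r\|_1$ up to the first delay. Off $H$ we have $\dot r_u\ge1$, so between arrivals the gap grows at rate at most $2R\theta N+|H|$. At an arrival, $\|\hat r\|_1$ decreases by exactly $\xi$, because $\theta D$ is at least of order $m\gg\log N$. So the gap grows by at most $2R\theta(1+\xi)$. Altogether
\[
\|\hat r-r\|_1\le(2R\theta N+|H|)\theta\ell+8R\theta^2N\ell\le C_1\ell ,
\]
for a constant $C_1$ depending only on $R$ and $K$, which we now fix. By~\eqref{eq:m}, $\ell=o(m)$. Hence
$\sum_{u\in N[v]}\log(1+r_u)\ge\frac12(\hat\Gamma_v-C_1\ell)>10\log N$
for all $v$, and by Lemma~\ref{lem:filter}(iv) no task is delayed in the window.

At the end of the window, $\theta'=\|r\|_1/N$ satisfies $1-\delta/4-o(\delta)\le\theta'/\theta\le1+\delta/4$. Thus $(1-\delta)\theta'w\le\hat r\le(1+\delta)\theta'w$. Since $r\le\hat r$ and $\|\hat r-r\|_1\le C_1\ell$, the vector $r$ is flat at level $\theta'$.

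We iterate until time $T$ is passed or $\theta'\sqrt N\notin[\eps/2,2K]$. This takes $O(\sqrt N)$ windows, so w.h.p.\ all of them succeed. If the level leaves the interval, then at that time $\|p\|_1=(1+o(1))\theta'N$. By Lemma~\ref{lem:filter}(i) and Chebyshev's inequality, w.h.p.\ the time $\sigma(\eps,K)$ has then been reached.
\end{proof}

\begin{proposition}[$\bigstar$]\label{prop:exc}
From any initial state with $Q_2(0)\le K\sqrt N$, we have $\Delta(T\wedge\sigma(\eps,K))=\op(\sqrt N)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:suff}(ii)]
Fix $T$ and $K$, and let $\tau$ be the minimum of $T$ and the first time at which $I+Q_2\ge K\sqrt N$. Up to $\tau$, every neighborhood has more than $Q_2$ vertices, so $Q_3$ stays zero.

Fix $\eps>0$. Call an excursion a period that starts when $I\ge2\eps\sqrt N$ and ends when $I<\eps\sqrt N$. Since $\Delta$ is nondecreasing, $\Psi$ falls by at least $\eps\sqrt N$ during each completed excursion. By~\eqref{eq:idle}, $\Psi(\cdot\wedge\tau)/\sqrt N$ is tight with continuous limits, so there are $O_P(1)$ excursions before $\tau$. By Proposition~\ref{prop:exc} and the strong Markov property, only $\op(\sqrt N)$ tasks are delayed during excursions before $\tau$.

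Put $L_N(t)=\sup_{s\le t}(-\Psi(s))^+$. Since $I\ge0$, we have $\Delta\ge L_N$. If a task is delayed at a time $s$ outside the excursions, then $\Delta(s)=I(s)-\Psi(s)\le2\eps\sqrt N+L_N(s)$. As $\eps$ is arbitrary,
\begin{equation}\label{eq:skor}
\sup_{t\le\tau}|\Delta(t)-L_N(t)|=\op(\sqrt N).
\end{equation}
By \eqref{eq:idle}, \eqref{eq:skor} and $Q_2\le Q_2(0)+\Delta$, Gronwall's inequality bounds $\sup_{t\le\tau}(I+Q_2)/\sqrt N$ by $C(1+\sup_{t\le T}|M(t)|/\sqrt N)+\op(1)$, with $C$ independent of $K$. Hence $\limsup_N\Prob(\tau<T)\to0$ as $K\to\infty$. So $I+Q_2=O_P(\sqrt N)$, $Q_3=0$ w.h.p., and~\eqref{eq:skor} holds on all of $[0,T]$.

The martingale central limit theorem now gives $M/\sqrt N\Rightarrow\sqrt2B$. By~\eqref{eq:delay}, $Q_2(t)=Q_2(0)+\Delta(t)-\int_0^tQ_2\,ds+\op(\sqrt N)$. Thus $(\Psi+L_N,Q_2,L_N)/\sqrt N$ solves~\eqref{eq:EG} with driving paths that converge to the ones displayed there. Continuity of the solution map and~\eqref{eq:skor} complete the proof.
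\end{proof}

\section{Necessary criteria for asymptotic optimality}\label{sec:nec}

The fluid-scale condition of Theorem~\ref{th:suff} is necessary, and the degree $\sqrt N\log N$ cannot be lowered by any choice of topology.

\begin{theorem}\label{th:nec}
\begin{enumerate}[{\normalfont(i)}]
\item For every $\eps\in(0,1/2)$ there are $\lambda_0<1$, $c>0$ and $T_0$ with the following property. If $\bar x\ge2\eps$, $\lambda_0\le\lambda<1$ and $T\ge T_0$, then $\E\Delta(T)\ge cNT$ from every initial state.
\item If $\GG$ is $\sqrt N$-optimal, then $d_N/(\sqrt N\log N)\to\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For any graph sequence the following are equivalent: {\normalfont(a)} $\GG$ is $N$-optimal; {\normalfont(b)} $W_N(\lambda)\to0$ for every $\lambda<1$; {\normalfont(c)} $\bar x\to0$.
\end{corollary}

\begin{proof}
Theorem~\ref{th:suff}(i) shows that (c) implies (a) and (b). If (c) fails, Theorem~\ref{th:nec}(i) applies along a subsequence, and (b) fails by~\eqref{eq:wait}. Under (a), Equation~\eqref{eq:delay} gives $\Delta(T_0)=\op(N)$. Since $\Delta(T_0)$ is bounded by the number of arrivals, this implies $\E\Delta(T_0)=o(N)$. So (a) fails too.
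\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}(i)]
We first show that many vertices see only boundedly many idle servers, and then that such vertices often see none. The set $V_\eps=\{v:x_v\ge\eps\}$ has at least $\eps N$ elements. Choose $\kappa\ge4/\eps$ and $\lambda_0\ge1/2$ so that $\eta:=1-\lambda_0+\kappa^{-1/2}\le\eps^3/24$, and start $Y$ in stationarity. Then
\[
\E\mu_v=\sum_u\frac{P_{vu}}{1+\kappa x_u}\le1,\qquad \Var(\mu_v)\le\frac{x_v}\kappa\,\E\mu_v\le\frac1\kappa ,
\]
so $\E(\mu_v-\lambda)^+\le\eta$. For $v\in V_\eps$, the term $u=v$ shows that $\E\mu_v\le1-\eps^2/2$.

Put $A=2\kappa/\eps$. If $v\in V_\eps$, $I_v\ge A$ and $\mu_v<\lambda$, then $J_v\le\kappa/\eps\le I_v/2$. For $v\in V_\eps$, the integrand on the left of~\eqref{eq:minus} is therefore at least
\[
\tfrac12\big(\eps^2/2-(1-\lambda)-|\mu_v-\E\mu_v|\big)\one\{I_v\ge A\}.
\]
For $T\ge16/\eps^3$ this gives
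\[
\frac{\eps^2}4\int_0^T\sum_{v\in V_\eps}\Prob(I_v\ge A)\,dt\le N+\tfrac32\eta NT\le\frac{\eps^3}8NT,
\]
and hence $\int_0^T\sum_v\Prob(I_v<A)\,dt\ge\eps NT/2$. When $\Lambda_v\ge2A$, Lemma~\ref{lem:filter}(i) and Chebyshev's inequality give $\Prob(I_v<A\mid\cF_t)\le2/A\le\eps/4$. Consequently
\begin{equation}\label{eq:few}
\int_0^T\sum_v\Prob(\Lambda_v<2A)\,dt\ge\eps NT/4.
\end{equation}

Fix $t_0\ge1$, and call $u$ \emph{stale} while $p_u>1-e^{-t_0}$. By Lemma~\ref{lem:filter}(ii), a server that receives a task cannot be stale during the next $t_0$ time units. So at most $N(1+T/t_0)$ tasks join stale servers in $[0,T]$. If $\Lambda_v<2A$ and $N[v]$ contains a stale server, then by Lemma~\ref{lem:filter}(iii) a task arriving at $v$ joins a stale server with probability at least $1/(2+4A)$. This case therefore contributes at most $(2+4A)N(1+T/t_0)/\lambda$ to~\eqref{eq:few}, which is at most $\eps NT/8$ if $t_0$ is large and $T\ge t_0$.

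In the remaining case, a task arriving at $v$ is delayed with probability at least $e^{-\Gamma_v}\ge\exp(-2Ae^{t_0})$. Thus $\E\Delta(T)\ge\exp(-2Ae^{t_0})\,\eps NT/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}(ii)]
Suppose that $d_N\le C\sqrt N\log N$ along a subsequence, and put $\eps=1/(320C)$. Start with one task at every server. Let $\tau$ be the first time at which $\|p\|_1=\eps\sqrt N$, or $\Delta\ge\sqrt N$, or $t=1$. We show that $\E\tau\to0$.

Call $u$ a \emph{hub} if $|N[u]|>8d_N$. There are at most $N/8$ hubs. Let $\Lambda_v'$ be the part of $\Lambda_v$ contributed by the other servers. Before $\tau$ we have $\sum_v\Lambda'_v\le8d_N\|p\|_1\le\frac1{40}N\log N$. So at each such time, at least $N/2$ vertices satisfy $\Lambda_v'\le\frac1{20}\log N$. By Lemma~\ref{lem:filter}(iii), for large $N$ each of them falls into one of three cases.
\begin{enumerate}[(1)]
\item $\Lambda_v>\frac18\log N$. A task arriving at $v$ joins an idle hub with probability at least $\frac35\Lambda_v/(1+\Lambda_v)\ge\frac12$.
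\item $\Lambda_v\le\frac18\log N$, and $p_u>\frac12$ for some $u\in N[v]$. The task joins such a server with probability at least $1/\log N$.
\item $\Lambda_v\le\frac18\log N$, and $p_u\le\frac12$ for all $u\in N[v]$. The task is delayed with probability at least $e^{-2\Lambda_v}\ge N^{-1/4}$.
\end{enumerate}
We bound the number of tasks of each kind up to time $\tau$. Every task that joins an idle hub is preceded by its own ring at that hub, so the expected number of the first kind is at most $N\E\tau/8$. Before each task of the second kind joins $u$, the value $p_u$ must climb from $0$ to $\frac12$ at speed at most one, which contributes at least $\frac18$ to $\int p_u\,dt$. So there are at most $8\int_0^\tau\|p\|_1\,dt\le8\eps\sqrt N$ such tasks. Finally, $\Delta(\tau)\le\sqrt N+1$. Therefore
\[
\frac{\lambda N}2\,\E\tau\le\frac N4\,\E\tau+8\eps\sqrt N\log N+N^{1/4}(\sqrt N+1),
\]
and $\E\tau=O(N^{-1/4})$.

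If $\GG$ were $\sqrt N$-optimal, continuity of the limit at time zero and~\eqref{eq:delay} would give $I(\tau)+\Delta(\tau)=\op(\sqrt N)$. Then $\|p(\tau)\|_1=\eps\sqrt N$ w.h.p. By Lemma~\ref{lem:filter}(i) this forces $I(\tau)\ge\eps\sqrt N/2$ w.h.p., a contradiction.
\end{proof}

\noindent{\bf Worst-case initial states.}
The sufficient condition of~\cite{MBL} gives the fluid limit of the clique however the initial tasks are placed. For that stronger conclusion it cannot be weakened.

\begin{proposition}\label{prop:worst}
Suppose that, for some $\eps>0$ and infinitely many $N$, the graph $G_N$ has disjoint sets $V_1,V_2$ of $\lfloor\eps N\rfloor$ vertices with no edge between them. Then for every $\lambda\in(0,1)$ there are initial states from which the fluid limit of the clique fails.
\end{proposition}

\begin{proof}
Leave $V_1$ empty and give every other server two tasks. Tasks arriving in $V_2$ cannot enter $V_1$, so $q_1(t)-q_1(0)\le\lambda(1-\eps)t+\op(1)$. On a clique, all tasks initially join idle servers, and servers are emptied at rate $O(tN)$ at time $t$. The limit there is $\lambda t-O(t^2)$, which is larger for small $t$.
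\end{proof}

\section{Asymptotically optimal random and dense topologies}\label{sec:graphs}

For random graphs, the conditions below hold in probability, and the conclusions are understood in the same sense.

\begin{corollary}\label{cor:reg}
If $d_N\to\infty$ and $\sum_v\big||N[v]|-d_N\big|=o(Nd_N)$, then $\GG$ is $N$-optimal. This includes random geometric graphs on a torus whose mean degree diverges, however slowly. Every $k$-regular graph satisfies
\[
W_N(\lambda)\le4(1-\lambda)^{-2}\exp\big(-(1-\lambda)^3(k+1)/32\big).
\]
\end{corollary}

\begin{proof}
Lemma~\ref{lem:weights} with $y_v=d_N^{-1/2}$ gives $\|x-y\|_2^2=o(N)$, so $\bar x\to0$. In a random geometric graph on a torus each degree is binomial, so its mean absolute deviation is at most the square root of its mean. In a $k$-regular graph $x_v=(k+1)^{-1/2}$, and~\eqref{eq:bound} applies.
\end{proof}

\begin{corollary}\label{cor:threshold}
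Let $\GG$ be a sequence of ERRGs, or a sequence of $k$-regular graphs whose nontrivial adjacency eigenvalues are at most $(1-\eta)k$ in absolute value, for a fixed $\eta>0$. Then $\GG$ is $\sqrt N$-optimal if and only if $d_N/(\sqrt N\log N)\to\infty$.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{th:nec}(ii). Sufficiency for ERRGs was proved in~\cite{MBL}. For the regular graphs the weights are constant and $\gamma\ge\eta/2$, so Theorem~\ref{th:suff}(ii) applies.
\end{proof}

The next result closes the minimum-degree gap on both scales. The sufficient minimum degrees in~\cite{MBL} were $N-o(N)$ and $N-o(\sqrt N)$.

\begin{corollary}\label{cor:dirac}
Minimum degree at least $cN-o(N)$ guarantees $N$-optimality if and only if $c\ge1/2$. It guarantees $\sqrt N$-optimality if and only if $c>1/2$.
\end{corollary}

\begin{proof}
Write $P(S)=\sum_{u,v\in S}P_{uv}$. Since $P$ is doubly stochastic, $P(S)-P(S^c)=|S|-|S^c|$. Also, the weights in the neighborhood of a vertex of maximal weight sum to $1/x_{\max}$.

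Let $c\ge1/2$. If $x_{\max}\le N^{-1/8}$, then $\bar x$ is small. Otherwise all but $N^{7/8}$ vertices of that neighborhood lie in $S=\{u:x_u\le N^{-3/4}\}$, so $|S|\ge N/2-o(N)$. Since $P(S)\le\sqrt N$, we get $\sum_{u\notin S}x_u^2\le P(S^c)=o(N)$. Hence $\bar x\to0$.

Now let the minimum degree be at least $(\frac12+\eta)N$, and put $S=\{u:x_u\le2/(\eta Nx_{\max})\}$. The same neighborhood shows that $|S|\ge(1+\eta)N/2$. Thus $\eta N\le P(S)\le4/(\eta x_{\max})^2$, that is, $Nx_{\max}^2\le4/\eta^3$. By~\eqref{eq:weights}, $x_{\min}\ge1/(Nx_{\max})$, so $x_{\max}/x_{\min}\le4/\eta^3$. Any two neighborhoods share at least $2\eta N$ vertices, so every entry of $P^2$ is at least $2\eta Nx_{\min}^4\ge\eta^7/(8N)$. Hence $\gamma\ge\eta^7/8$, and Theorem~\ref{th:suff}(ii) applies.

For $c<1/2$, take the complete bipartite example of~\cite{MBL}. Its larger side $S$ has $\sum_{u\in S}x_u^2=P(S)\ge(1-2c)N-O(1)$, so it is not $N$-optimal. Finally, take two disjoint cliques of equal size, and start with one task per server except for $\lfloor\sqrt N\rfloor$ idle servers in the first clique. By~\eqref{eq:EG} applied to the second clique, the limit of $Q_2/\sqrt N$ is positive at all positive times. For a single clique it remains zero until $Z_1$ hits zero. So this sequence is not $\sqrt N$-optimal.
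\end{proof}

\noindent{\bf Additional edges can destroy optimality.}
Take a $k$-regular bipartite graph with sides $V_1$ and $V_2$, where $k\to\infty$ and $k=o(\sqrt N)$. It is $N$-optimal by Corollary~\ref{cor:reg}. Now add all edges inside $V_1$. Lemma~\ref{lem:weights}, with $y=(N/2)^{-1/2}$ on $V_1$ and $y=1$ on $V_2$, gives $\bar x\to1/2$. So the larger graph is not $N$-optimal, and no criterion that is monotone in the edge set can be exact. Other harmful effects of extra edges are described in~\cite{CJS,GBL}.

\section{Conclusion}\label{sec:concl}

On fluid scale, optimality is decided by a single number, the mean weight $\bar x$. On diffusion scale, the least degree that allows optimality is $\omega(\sqrt N\log N)$, and this degree condition is exact for ERRGs and for regular expanders.

We have not obtained an exact diffusion-scale criterion for all graphs. Some connectivity is needed there, as two disjoint cliques show, but we do not claim that the power $\gamma^4$ is best possible. Theorem~\ref{th:suff}(ii) also requires comparable weights, so it does not contain the diffusion-scale criterion of~\cite{MBL}. The diffusion-scale threshold for random geometric graphs and the stationary behavior in the Halfin--Whitt regime remain open.

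\appendix

\section{Proof of Proposition~\ref{prop:window}}

The constants $c,C>0$ may change from line to line. Put $n=\theta D$, so that $n\ge cm$, and $a(s)=\hat r(\theta s)/(\theta w)$ for $0\le s\le\ell$. Then $\hat\Gamma_v=n(Pa)_v/w_v$. On this time scale $a_u$ grows at rate $b/w_u$, and arrivals occur at rate $\lambda\theta$ at each vertex.

We analyze a truncated process, still denoted by $a$. The growth of $a_u$ is switched off while $a_u=1+2\delta$, and an arrival at $v$ acts by
\[
a_u\mapsto a_u\Big(1-\frac{w_v\hat\xi}{n}\,\psi((Pa)_v)\Big),\qquad u\in N[v].
\]
Here $\hat\xi=\min\{\xi,10\log N\}$, and $1/\psi(z)$ is the point of $[1-2\delta,1+2\delta]$ nearest to $z$. For large $N$ these dynamics preserve the coordinatewise order. We first prove concentration around the mean, then control the mean, and finally remove the truncation. We will choose $C_0$ in Step~2, and we take $\delta_0=1/(700RC_0)$ with $C_0\ge1$.

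\medskip\noindent{\bf Step 1: Concentration.}
Let $a\ge a'$ be two copies, and put $h=a-a'$. Between arrivals $h$ does not increase. At an arrival at $v$, the coordinate $h_u$ with $u\in N[v]$ decreases by $w_v\hat\xi/n$ times
\[
h_u\psi((Pa)_v)-a'_u\big(\psi((Pa')_v)-\psi((Pa)_v)\big)\ge\frac{h_u}{1+2\delta}-\frac{1+2\delta}{(1-2\delta)^2}(Ph)_v.
\]
Since $\theta w_v/n=P_{uv}/w_u$ and $1-\delta\le\lambda\E\hat\xi\le1$, it follows that $\frac{d}{ds}\E h\le\cL\,\E h$, where
\[
(\cL f)_u=\frac{(1+7\delta)(P^2f)_u-(1-7\delta)f_u}{w_u}.
\]
The off-diagonal entries of $\cL$ are nonnegative, so $\E h(s)\le e^{s\cL}h(0)$. Moreover, $\cL$ is self-adjoint for the inner product weighted by $w$.

Fix $u$, let $\one_u$ be its indicator vector, and put $g_s=e^{s\cL}\one_u$. An arrival at $v$ lowers $a$ by at most $(C\xi/n)\one_{N[v]}$. It therefore changes the conditional expectation of $a_u$ at a time $s$ units later by at most
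\begin{equation}\label{eq:infl}
\frac{C\xi}{n}\big(e^{s\cL}\one_{N[v]}\big)_u=\frac{C\xi}{n}\cdot\frac{D\,(Pg_s)_v}{w_uw_v}\le\frac{C\xi}{\theta}(Pg_s)_v.
\end{equation}

We estimate $g_s$. Since $\frac{d}{ds}\sum_zw_zg_s(z)=14\delta\|g_s\|_1$, we have $\|g_s\|_1\le Ce^{14R\delta\ell}=CN^{1/50}$. Write $g_s=e^{-\alpha s}\one_u+f_s$ with $\alpha=(1-7\delta)/w_u$. Then $f_0=0$, $0\le f_s\le g_s$, and
$\dot f=\cL f+(1+7\delta)e^{-\alpha s}(P^2\one_u)/w$.
The entries of $P$ are at most $R^2/D$, so $\|P^2\one_u\|_2\le\|P\one_u\|_2\le RD^{-1/2}$. By~\eqref{eq:gap},
\[
\frac12\frac{d}{ds}\sum_zw_zf_s(z)^2\le-(\gamma-14\delta)\|f_s\|_2^2+\frac{\gamma\|f_s\|_1^2}N+Ce^{-\alpha s}D^{-1/2}\|f_s\|_2 .
\]
Here $14\delta\le\gamma/2$, and the second term is absorbed by the first whenever $\|f_s\|_2\ge CN^{-12/25}$. Integrating gives
$\|f_s\|_2\le CD^{-1/2}e^{-c\gamma s}+CN^{-12/25}$.
The same bound then holds for $\|Pg_s\|_2$, while $\|Pg_s\|_\infty\le C/D+CD^{-1/2}\|f_s\|_2$. Using $m\le N^{2/5}$ and $D\ge cm\sqrt N$, we obtain
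\[
\frac{\|Pg_s\|_\infty}\theta\le\frac Cn+\frac{CN^{1/50}}{\sqrt D}\le\frac Cm,\qquad
\int_0^\ell\theta\sum_v\frac{(Pg_s)_v^2}{\theta^2}\,ds\le\frac C{n\gamma}+C\ell N^{-23/50}\le\frac C{m\gamma}.
\]

For fixed $s\le\ell$, the Doob martingale of $a_u(s)$ is a compensated sum of jumps at the arrivals, and these jumps are bounded by~\eqref{eq:infl}. Since $\xi$ is exponential, the usual exponential supermartingale gives
$\log\E e^{t(a_u(s)-\E a_u(s))}\le Ct^2/(m\gamma)$ for $|t|\le cm$. With~\eqref{eq:m} we conclude that
\begin{equation}\label{eq:conc}
\Var(a_u(s))\le\frac C{m\gamma},\qquad
\Prob\Big(|a_u(s)-\E a_u(s)|>\frac\delta{100}\Big)\le2e^{-c\delta^2m\gamma}=N^{-\omega(1)}.
\end{equation}

\noindent{\bf Step 2: The mean.}
Put $y=\E a$. For any vector $f\ge0$ we have
\begin{equation}\label{eq:holes}
\theta\sum_uw_uf_u\le C_1\ell\quad\Longrightarrow\quad\|Pf\|_\infty\le RC_1\ell/n=o(\delta).
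\end{equation}
In particular, flatness gives $y(0)\le1+\delta$ and $Py(0)\ge1-\delta-o(\delta)$. We argue on the maximal subinterval of $[0,\ell]$, starting at zero, on which $y\le1+\frac32\delta$ and $Py\ge1-\frac32\delta$.

On this interval, \eqref{eq:conc} shows that the cap on $a$ and the truncation in $\psi$ are active with probability $N^{-\omega(1)}$. A second-order Taylor expansion and the variance bound give $\E[a_u\psi((Pa)_v)]=y_u/(Py)_v+O(1/(m\gamma))$. Since $b$ and $\lambda\E\hat\xi$ are $1+O(N^{-1/2})$,
\[
|w_u\dot y_u-F_u|\le\nu,\qquad F_u:=1-y_u\sum_v\frac{P_{uv}}{(Py)_v},\qquad\nu:=\frac C{m\gamma}.
\]
By~\eqref{eq:m}, $\nu\ell=o(\delta)$. As $P$ is symmetric and doubly stochastic, every vector $\phi$ satisfies
\begin{equation}\label{eq:cov}
\sum_u\phi_uF_u=-\sum_v\frac{\Cov_v(\phi,y)}{(Py)_v}.
\end{equation}
Taking $\phi=1$ shows that the $w$-weighted average of $y$ stays $1+o(\delta)$.

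For either sign and $\rho>0$, put $f=(\pm(y-1)-\rho-R\nu s)^+$. Where $f_u>0$ we have $w_u\dot f_u\le\pm F_u$. The vector $f$ is a nondecreasing $1$-Lipschitz function of $\pm y$. Hence $\Cov_v(\one\{f>0\},\pm y)\ge0$ and $\Cov_v(f,\pm y)\ge\Var_v(f)$. By \eqref{eq:cov}, \eqref{eq:gap} and the Cauchy--Schwarz inequality, for almost every $s$,
\begin{equation}\label{eq:lyap}
\frac d{ds}\sum_uw_uf_u\le0,\qquad
\frac d{ds}\sum_uw_uf_u^2\le-\gamma\,\frac{\#\{u:f_u=0\}}N\,\|f\|_2^2 .
\end{equation}

First take $\rho=\delta$. For the upper sign $f$ stays zero. For the lower sign $\theta\sum_uw_uf_u\le C_1\ell$ at all times. By~\eqref{eq:holes},
\begin{equation}\label{eq:mean}
y\le1+\delta+o(\delta),\qquad Py\ge1-\delta-o(\delta).
\end{equation}
The maximal interval is therefore all of $[0,\ell]$.

Next take $\rho=\delta/5$. By the previous paragraph, $y$ lies in $[1-\delta,1+\delta]$ up to an error whose weighted average is $o(\delta)$, and its weighted average is $1+o(\delta)$. By Markov's inequality, for either sign, the set $\{f>0\}$ carries at most a fraction $5/6+o(1)$ of the total weight. So $\#\{f=0\}\ge N/(7R)$, and by~\eqref{eq:lyap} the sum $\sum_uw_uf_u^2$ decays at rate at least $\gamma/(7R^2)$. Choose $C_0=21R^2$. Then $\|f(\ell)\|_2^2=O(N^{-2})$, and
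\begin{equation}\label{eq:end}
\|y(\ell)-1\|_\infty\le\delta/5+o(\delta).
\end{equation}

\noindent{\bf Step 3: Removing the truncation.}
Apply~\eqref{eq:conc} to all $u$ and all points of a grid in $[0,\ell]$ that contains both endpoints and has mesh at most $\delta/(200R)$. The coordinates of $a$ grow at speed at most $2R$ and jump only downwards. So an upper bound at one grid point, and a lower bound at the next, extend to the times in between with a loss of $\delta/100$.

By~\eqref{eq:mean}, with probability $1-O(N^{-2})$ we therefore have $a<1+2\delta$ and $Pa>1-2\delta$ throughout $[0,\ell]$, and also $\xi\le10\log N$ at every arrival. On this event the truncated process equals the ideal one, and the bounds on $\hat r$ and $\hat\Gamma_v$ follow. The final assertion follows from~\eqref{eq:end} and~\eqref{eq:conc}.\qed

\section{Proof of Proposition~\ref{prop:exc}}

We may assume that $\eps\le I(0)/\sqrt N\le K$. Put $\zeta=m^{-1/10}$. We show that few tasks are delayed up to time $2\zeta$, and that by then the system has come close to an initial condition of Proposition~\ref{prop:flat}.

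\medskip\noindent{\bf Step 1: The initial period.}
Fix $\eta\in(0,K/2)$. Let $X'$ start as in Proposition~\ref{prop:flat}, with $\theta_0=\eta/\sqrt N$, $H=\{u:X_u(0)\ge2\}$, and $X'(0)=X(0)$ on $H$. Until its first delay, its number of idle servers equals its process $\Psi$ from~\eqref{eq:idle}, which stays at $\eta\sqrt N+\op(\sqrt N)$ on $[0,2\zeta]$. Proposition~\ref{prop:flat}, applied with $\eta/2$ in place of $\eps$, shows that w.h.p.\ $X'$ has no delay in $[0,2\zeta]$.

By monotonicity the same holds for the copy started from $\min\{X(0),X'(0)\}$. This state is at expected $\ell_1$-distance at most $\eta\sqrt N$ from $X(0)$. Since $\eta$ is arbitrary, Lemma~\ref{lem:couple} and~\eqref{eq:idle} give
\begin{equation}\label{eq:short}
\Delta(2\zeta)+\sup_{t\le2\zeta}|I(t)-I(0)|=\op(\sqrt N).
\end{equation}

\noindent{\bf Step 2: Relaxation.}
Let $X^\circ$ be the copy obtained by giving each initially idle server a task, independently with probability $\zeta$. Then $\|X-X^\circ\|_1=\op(\sqrt N)$ at all times, and by Lemma~\ref{lem:couple} the estimate~\eqref{eq:short} also holds for $X^\circ$. From now on $\cF$, $p$ and $r$ refer to $X^\circ$.

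We kill the process when $\|p\|_1$ exceeds $2K\sqrt N$, and all expectations in this step are restricted to survival. By~\eqref{eq:short} and Lemma~\ref{lem:filter}(i), w.h.p.\ the process survives until time $2\zeta$. By Lemma~\ref{lem:filter}(ii), $1-p_u(t)\ge\zeta e^{-t}$, so $\|r\|_1\le C\sqrt N/\zeta$ on $[0,2\zeta]$.

Put $a=r/w$ and $\Phi=\sum_uw_ua_u^2$, so that $\Phi(0)\le C\sqrt N/\zeta^2$. We have $\E[((1-\xi/\Gamma_v)^+)^2]\le\E e^{-2\xi/\Gamma_v}=1-2/(\Gamma_v+2)$. By Lemma~\ref{lem:filter}(ii) and (iv), the drift $\cA\Phi$ of $\Phi$ therefore satisfies
\begin{equation}\label{eq:drift}
\cA\Phi\le2\|a\|_1+2\Phi-2\lambda\sum_v\frac{\sum_{u\in N[v]}w_ua_u^2}{\Gamma_v+2}.
\end{equation}
We use this twice. First, $\Gamma_v\le\|r\|_1$ and $|N[u]|\ge cm\sqrt N$, so $\cA\Phi\le C\sqrt N/\zeta-c\zeta m\Phi$. Hence
\begin{equation}\label{eq:Phi}
\E\Phi(t)\le C\sqrt N/(\zeta^2m),\qquad\zeta\le t\le2\zeta.
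\end{equation}

Second, put $\alpha=2R/D$ and $g=\sqrt{a+\alpha}$. The $v$-th term of the sum in~\eqref{eq:drift} equals $(P(a^2))_v/((Pa)_v+2w_v/D)$, which is at least
\[
\frac{\Var_v(a)+(Pa)_v^2}{(Pa)_v+\alpha}\ge\Var_v(g)+(Pa)_v-\alpha .
\]
Here we used $(\sqrt s-\sqrt t)^2\le(s-t)^2/t$ with $s=a_u+\alpha$ and $t=(Pa)_v+\alpha$. By~\eqref{eq:gap},
\[
\cA\Phi\le2(1-\lambda)\|a\|_1+2\Phi+2\alpha N-2\lambda\gamma\|g-\bar g\|_2^2 .
\]
Integrate over $[\zeta,2\zeta]$, and use~\eqref{eq:Phi}, $\alpha N\le C\sqrt N/m$ and $1-\lambda=O(N^{-1/2})$. We find a deterministic time $t_1\in[\zeta,2\zeta]$ at which
\[
\E\|g-\bar g\|_2^2\le C\sqrt N/(\zeta^3m\gamma).
\]
Put $\theta_0=(\bar g(t_1))^2$. Since $\|g\|_2^2\le C\sqrt N/\zeta$, and $m\gamma\ge m^{2/3}$ by~\eqref{eq:m}, at time $t_1$ we have
\[
\|g^2-\theta_0\|_1\le2\|g\|_2\|g-\bar g\|_2=O_P\big(\sqrt N/(\zeta^2m^{1/3})\big)=\op(\sqrt N).
\]
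Also $\|r-p\|_1\le\|r\|_2^2\le R\Phi=\op(\sqrt N)$, and $\alpha N=o(\sqrt N)$. Thus
\begin{equation}\label{eq:relax}
\|p(t_1)-\theta_0w\|_1=\op(\sqrt N).
\end{equation}
By~\eqref{eq:short} and Lemma~\ref{lem:filter}(i), $\theta_0N=I(0)+\op(\sqrt N)$.

\medskip\noindent{\bf Step 3: Coupling with a flat system.}
Condition on $\cF_{t_1}$. Let $H$ now be the set of servers that started with at least two tasks or have received a delayed task in $X^\circ$. This set is $\cF_{t_1}$-measurable, $X^\circ_u(t_1)\le1$ off $H$, and $|H|\le2K\sqrt N$ w.h.p.

Define $X^\flat(t_1)$ as follows. On $H$ put $X^\flat_u=\max\{X^\circ_u,1\}$. Off $H$, let the $X^\flat_u\in\{0,1\}$ be independent with idle probabilities $\theta_0w_u$, each maximally coupled to $X^\circ_u$. The conditional expectation of $\|X^\flat(t_1)-X^\circ(t_1)\|_1$ is at most $\|p(t_1)-\theta_0w\|_1+R\theta_0|H|$. By~\eqref{eq:relax} and Lemma~\ref{lem:couple},
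\[
\sup_{t\ge t_1}\|X(t)-X^\flat(t)\|_1=\op(\sqrt N).
\]
By Proposition~\ref{prop:flat}, w.h.p.\ $X^\flat$ has no delay before time $T$ as long as its number of idle servers stays in $[\eps\sqrt N/2,2K\sqrt N]$. By the last display, w.h.p.\ it stays there until $T\wedge\sigma(\eps,K)$. Lemma~\ref{lem:couple} then shows that $X$ delays only $\op(\sqrt N)$ tasks between $t_1$ and $T\wedge\sigma(\eps,K)$. Together with~\eqref{eq:short}, this proves the proposition.\qed

\begin{thebibliography}{99}\small

\bibitem{BMW} A.~Budhiraja, D.~Mukherjee and R.~Wu. Supermarket model on graphs. arXiv:1712.07607.

\bibitem{CJS} J.~Cruise, M.~Jonckheere and S.~Shneer. Stability of JSQ in queues with general server-job class compatibilities. arXiv:2001.09921.

\bibitem{EG} P.~Eschenfeldt and D.~Gamarnik. Join the shortest queue with many servers. The heavy traffic asymptotics. \emph{Math. Oper. Res.} 43, 2018. arXiv:1502.00999.

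\bibitem{GBL} D.~Goldsztajn, S.~C.~Borst and J.~S.~H.~van Leeuwaarden. Server saturation in skewed networks. arXiv:2404.06485.

\bibitem{GF} D.~Goldsztajn and A.~Ferragut. Geometric lower bounds for the steady-state occupancy of processing networks with limited connectivity. arXiv:2505.08974.

\bibitem{MBL} D.~Mukherjee, S.~C.~Borst and J.~S.~H.~van Leeuwaarden. Asymptotically optimal load balancing topologies. \emph{Proc. ACM Meas. Anal. Comput. Syst.} 2, 2018. arXiv:1707.05866.

\bibitem{MBLW} D.~Mukherjee, S.~C.~Borst, J.~S.~H.~van Leeuwaarden and P.~A.~Whiting. Universality of power-of-$d$ load balancing in many-server systems. \emph{Stoch. Syst.} 8, 2018. arXiv:1612.00723.

\bibitem{RM1} D.~Rutten and D.~Mukherjee. Load balancing under strict compatibility constraints. arXiv:2008.07562.

\bibitem{RM2} D.~Rutten and D.~Mukherjee. Mean-field analysis for load balancing on spatial graphs. arXiv:2301.03493.

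\bibitem{SK} R.~Sinkhorn and P.~Knopp. Concerning nonnegative matrices and doubly stochastic matrices. \emph{Pacific J. Math.} 21, 1967.

\bibitem{Stolyar} A.~L.~Stolyar. Pull-based load distribution in large-scale heterogeneous service systems. \emph{Queueing Syst.} 80, 2015.

\bibitem{WZS} W.~Weng, X.~Zhou and R.~Srikant. Optimal load balancing in bipartite graphs. arXiv:2008.08830.

\bibitem{ZM} Z.~Zhao and D.~Mukherjee. Optimal rate-matrix pruning for large-scale heterogeneous systems. arXiv:2306.00274.

\end{thebibliography}

\end{document}
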